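\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A short proof of Denisov's theorem on Sturm--Liouville operators with oscillating potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S.A.~Denisov proved that the bound $|\int_x^\infty q|\le\gamma/(1+x)$, $\gamma<1/4$, implies
non-negativity of the Dirichlet operator $-d^2/dx^2+q$, pure absolute continuity of its spectrum,
the Szeg\H{o} condition, and a.e.\ asymptotics of solutions. We obtain the last three statements
together from Plancherel's theorem and one integration by parts. Krein's theory, subordinacy and
Hausdorff measures are not used in the proof.
\end{abstract}

{\bf Section A.}

This section collects the textbook facts needed for our proof of Theorem 1 of \cite{Den}.
They can be found in \cite[Chapters 7 and 11]{Lu}, and none of them involves the decay of the
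potential.

Let $q$ be real and integrable on every segment $[0,N]$. We study the problem
\begin{equation}
l(u)=-u''+qu,\qquad u(0)=0. \label{op}
\end{equation}
Denote by $s(x,z)$ the solution of $l(s)=zs$ with $s(0)=0$, $s'(0)=1$. A Herglotz function is an
analytic map of the upper half-plane into itself, and its measure is the one in its Herglotz
representation.

{\bf Proposition 1} (Weyl). {\it Suppose that for some $z$ the equation $l(u)=zu$ has a solution
outside $L^2(\mathbb R^+)$. Then {\rm(\ref{op})} defines a self-adjoint operator $H$, and the
compactly supported functions in its domain form a core. The Weyl function $m$ is a Herglotz
function, and $H$ is unitarily equivalent to multiplication by $\lambda$ in $L^2(\rho)$, where
$\rho$ is the measure of $m$.

Moreover, the Weyl disks shrink to a point: if $\Im z>0$ and $f_N$ are nontrivial solutions of
$l(f)=zf$ with $\Im\big(f_N'(N)\overline{f_N(N)}\big)\ge0$, then $f_N'(0)/f_N(0)\to m(z)$ as
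$N\to\infty$.}

{\bf Proposition 2.} {\it If Herglotz functions $m_N$ converge pointwise to a Herglotz function
$m$, then their measures converge to that of $m$ on continuous test functions with compact
support. If $m_N$ extends continuously to an open real interval, then its measure there is
$\pi^{-1}\Im m_N(\lambda)\,d\lambda$.}

These facts give Carmona's formula \cite{Car}. We include the derivation because we need a slight
variant.

{\bf Lemma.} {\it Under the assumption of Proposition 1, for any real numbers $b_N$ and any
continuous $\psi$ with compact support in $(0,\infty)$,}
\begin{equation}
\int\psi\,d\rho=\lim_{N\to\infty}\frac2\pi\int_0^\infty
\frac{\psi(k^2)\,k^2\,dk}{|s'(N,k^2)-b_Ns(N,k^2)+iks(N,k^2)|^2}. \label{car}
\end{equation}

Proof. For $\Re k>0$, $\Im k\ge0$, let $f$ solve $l(f)=k^2f$ with $f(N)=1$, $f'(N)=b_N+ik$.
Integration of $(f'\bar f)'$ gives
\[
\Im\big(f'(0)\overline{f(0)}\big)=\Re k+\Im (k^2)\int_0^N|f|^2dx>0 .
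\]
So $m_N(k^2)=f'(0)/f(0)$ is a Herglotz function, continuous up to $(0,\infty)$, and
$\Im m_N(k^2)=k/|f(0)|^2$ for $k>0$. The Wronskian of $f$ and $s$ is constant, so
$f(0)=s'(N)-(b_N+ik)s(N)$. Since $m_N\to m$ by Proposition 1, Proposition 2 gives (\ref{car}).
$\Box$

\vspace{1cm}

{\bf Section B.}

The following is Theorem 1 of \cite{Den}. The original statement also imposes a local condition on
the negative part of $q$, which we do not need.

{\bf Theorem.} {\it Suppose that the improper integral $W(x)=\int_x^\infty q(t)\,dt$ exists and
\[
|W(x)|\le\frac{\gamma}{1+x}\quad(x>0),\qquad 0<\gamma<\frac14 .
\]
Then {\rm(\ref{op})} defines a self-adjoint operator $H$, and the following statements hold.

{\rm(i)} $H\ge0$.

{\rm(ii)} The spectrum of $H$ is purely absolutely continuous and equals $[0,\infty)$.

{\rm(iii)} The spectral density satisfies
\[
\int_0^\infty\frac{|\ln\rho'(\lambda)|}{\sqrt\lambda\,(1+\lambda)}\,d\lambda<\infty .
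\]

{\rm(iv)} For a.e.\ $k>0$, every nontrivial real solution of $l(u)=k^2u$ has the form
$u(x)=C\sin(kx+\varphi)+o(1)$ as $x\to\infty$, with constants $C>0$ and $\varphi\in\mathbb R$.}

Proof. The argument has three parts. The first is the reduction used in \cite{Den}, and the new
step is the second.

\vspace{0.5cm}

1. The first-order equation.

Let $\kappa\in(0,1/2)$ be the smaller root of $\kappa=\gamma+\kappa^2$. For continuous functions on
$[0,\infty)$ put $\|f\|_*=\sup(1+x)|f(x)|$. On the ball $\|f\|_*\le\kappa$, the map
$Bf(x)=\int_x^\infty f^2dt-W(x)$ satisfies
\[
\|Bf\|_*\le\kappa^2+\gamma=\kappa,\qquad \|Bf_1-Bf_2\|_*\le2\kappa\|f_1-f_2\|_* .
\]
Its fixed point $a$ is real and locally absolutely continuous, and
\begin{equation}
a'+a^2=q,\qquad |a(x)|\le\frac{\kappa}{1+x}. \label{ric}
\end{equation}

The function $y(x)=\exp\int_0^xa\ge(1+x)^{-\kappa}$ solves $l(y)=0$ and is not in $L^2$. Hence
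neither is $s(x,0)=y(x)\int_0^xy^{-2}dt$. So Proposition 1 applies, and $0$ is not an eigenvalue of
$H$. On the core we have $(Hu,u)=\int_0^\infty|u'-au|^2dx$ by (\ref{ric}). This proves (i) and
shows that $\rho((-\infty,0])=0$.

For $k>0$ and a nontrivial real solution $u$ of $l(u)=k^2u$, put
\begin{equation}
Q=e^{-ikx}(u'-au+iku),\qquad\text{so that}\qquad u=k^{-1}\Im(e^{ikx}Q). \label{def}
\end{equation}
By (\ref{ric}), $(u'-au)'=-k^2u-a(u'-au)$. Therefore $Q$ is a nontrivial solution of
\begin{equation}
Q'=-a(x)e^{-2ikx}\,\overline Q . \label{eq}
\end{equation}
The choice $u=s$ corresponds to $Q(0)=1$.

\vspace{0.5cm}

2. Convergence of $Q$ and $1/Q$.

We consider (\ref{eq}) for all real $k$ and write $\|\cdot\|$ for the norm in $L^2(\mathbb R,dk)$.
We prove two claims.

(a) {\it For a.e.\ $k$, every nontrivial solution of {\rm(\ref{eq})} has a finite nonzero limit as
$x\to\infty$.}

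(b) {\it If $Q(0,k)=1$ and $\Pi(k)=\lim_{x\to\infty}Q(x,k)$, then for $p=\pm1$ we have
$\Pi^p-1\in L^2(\mathbb R)$ and $\|Q^p(x,\cdot)-\Pi^p\|\to0$.}

A nontrivial solution never vanishes, and after multiplication by a positive constant we may assume
$|Q(0)|=1$. Since $|Q'/Q|=|a|$, we have
\begin{equation}
|Q(x)|^{\pm1}\le(1+x)^\kappa. \label{grow}
\end{equation}

Put $g(x,k)=\int_x^\infty a(t)e^{-2ikt}dt$. More precisely, fix a representative $g(0,\cdot)$ of
this $L^2$ Fourier transform and set $g(x,k)=g(0,k)-\int_0^xa(t)e^{-2ikt}dt$. Then (\ref{eq}) reads
$Q'=g'\overline Q$. Plancherel's theorem gives
\begin{equation}
\|g(x,\cdot)\|^2=\pi\int_x^\infty a^2dt\le\frac1{1+x}. \label{pl}
\end{equation}
By Minkowski's inequality and $\kappa<1/2$, the function
\[
G(k)=\int_0^\infty(1+x)^{\kappa-1}|g(x,k)|\,dx
\]
satisfies $\|G\|\le\int_0^\infty(1+x)^{\kappa-3/2}dx<\infty$.

Let $p=\pm1$ and $h=Q^{p-1}\overline Q$. Then $(Q^p)'=pg'h$, and by (\ref{grow})
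\[
|h|=|Q^p|\le(1+x)^\kappa,\qquad |h'|\le3|a||h|\le2(1+x)^{\kappa-1}.
\]
Integration by parts gives
\begin{equation}
Q^p(x)-p\,g(x)h(x)=Q^p(0)-p\,g(0)h(0)-p\int_0^xgh'\,dt,
\qquad \int_0^\infty|gh'|\,dt\le2G(k). \label{key}
\end{equation}
Both claims follow from this identity.

Fix $k$ with $G(k)<\infty$. Then $|(|g|^2)'|\le2|ag|$ is integrable, so $|g(x,k)|$ has a limit as
$x\to\infty$. This limit is zero, since otherwise $G(k)=\infty$. Thus the left side of the identity
(\ref{key}) is $Q^p(x)(1+o(1))$, while its right side converges. So both $Q$ and $1/Q$ have finite
limits, which proves (a).

Now let $Q(0,k)=1$. Then (\ref{key}) becomes
\[
p\,(Q^p-1)=gh-g(0,\cdot)-\int_0^xgh'\,dt .
\]
By (\ref{pl}), $\|gh\|\le(1+x)^{\kappa-1/2}\to0$. The integral converges a.e.\ and is dominated by
$2G\in L^2$, so it converges in $L^2$. Hence $Q^p-1$ converges in $L^2$, necessarily to its
pointwise limit $\Pi^p-1$. This proves (b).

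\vspace{0.5cm}

3. The spectral measure and the asymptotics.

Statement (iv) follows from (a) and (\ref{def}).

Take $b_N=a(N)$ in (\ref{car}). The denominator is then $|Q(N,k)|^2$, where $Q(0,k)=1$. By (b) with
$p=-1$, we have $|Q(N,\cdot)|^{-2}\to|\Pi|^{-2}$ in $L^1$ on every bounded interval. Passing to the
limit in (\ref{car}), we find that on $(0,\infty)$
\begin{equation}
d\rho(\lambda)=\frac{\sqrt\lambda}{\pi\,|\Pi(\sqrt\lambda)|^2}\,d\lambda . \label{rho}
\end{equation}
This density is positive a.e., and $\rho((-\infty,0])=0$. So (ii) holds.

Finally, $\big|\ln|\Pi|\big|\le|\Pi-1|+|\Pi^{-1}-1|$, so $\ln|\Pi|\in L^2(\mathbb R)$ by (b). By
(\ref{rho}), the integral in (iii) equals
\[
2\int_0^\infty\frac{\big|\ln(k/\pi)-2\ln|\Pi(k)|\big|}{1+k^2}\,dk<\infty.\qquad\Box
\]

{\bf Remark 1.} In \cite{Den}, statement (iii) is deduced from Krein's continuous analogue of the
Szeg\H{o} theorem \cite{Kr}. Statement (ii) is proved there by the two-step scheme of Remling
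\cite{Rem1,Rem2}. Power-law subordinacy \cite{JL} shows that $\rho$ gives no weight to sets of
Hausdorff dimension zero. Estimates of Fourier integrals and a theorem of Stolz \cite{St} then show
that the singular part lives on such a set. Damanik and Killip \cite{DK} use the same scheme under
a more general decay condition. The results on singular continuous spectrum of Kiselev \cite{Kis}
and Damanik \cite{Dam}, which allow large constants, also rest on zero-dimensionality. In the proof
above, (\ref{key}) replaces Krein's theorem and both steps of this scheme.

{\bf Remark 2.} Several ingredients are known. The integral form of the Riccati equation, with the
constant $1/4$, goes back to Hille \cite{Hi}, and the contraction argument and equation (\ref{eq})
are taken from \cite{Den}. Integration by parts against the tail $g$ of a Fourier integral is
standard \cite{KLS,Rem2}, and in \cite{Den} it is applied to $Q$ at a fixed $k$. Carmona \cite{Car}
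and Last and Simon \cite{LS} derived absolute continuity from integral bounds on the densities in
(\ref{car}). What we add is to integrate by parts in the equation for $1/Q$ as well, and to
estimate the result in $L^2(dk)$. This is exactly the norm needed to pass to the limit in
(\ref{car}), so no exceptional set of energies has to be examined.

{\bf Remark 3.} The proof weighs the growth $x^\kappa$ in (\ref{grow}) against the decay $x^{-1/2}$
in (\ref{pl}). This balance is familiar from the Szeg\H{o} theory of polynomials orthogonal on the
unit circle. The closest result is Simon's extension \cite{Sim} of a theorem of Golinskii and
Ibragimov \cite{GI}, recalled in the introduction of \cite{Dam}. It says that the measure has no
singular part if its Verblunsky coefficients satisfy $\sum_{n\le N}(n+1)|\alpha_n|^2\le A\ln N$ for
large $N$, with $A<1/4$. The constant $A$ corresponds to our $\kappa^2$.

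\vspace{1cm}

{\bf Section C.}

The proof of the Theorem is complete. A remark in \cite{Den} adds that the exceptional set in (iv)
has Hausdorff dimension zero. For completeness we show that this also follows from the computation
above, with Lebesgue measure replaced by another measure. The argument is in the spirit of
\cite{Rem2,DK}.

We use two known facts. Let $0<d<1$. By Frostman's lemma \cite[Chapter 8]{Mat}, a Borel subset of
$\mathbb R$ of dimension greater than $d$ carries a probability measure $\nu$ with
$\nu(I)\le C|I|^d$ for all intervals $I$. For such $\nu$, the dual form of Strichartz's inequality
\cite{Str} states that
\begin{equation}
\int\Big|\int_0^Tf(t)e^{-2ikt}dt\Big|^2d\nu(k)\le C\,T^{1-d}\int_0^T|f|^2dt,\qquad T\ge1 .
\label{str}
\end{equation}

{\bf Proposition 3.} {\it Under the assumptions of the Theorem, the asymptotics in {\rm(iv)} holds
for all $k>0$ outside a set of Hausdorff dimension zero.}

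Proof. Let $Q_1,Q_2$ solve (\ref{eq}) with $Q_1(0)=1$, $Q_2(0)=i$. Let $Z$ be the Borel set of
$k>0$ for which at least one of them has no finite limit. Equation (\ref{eq}) is real-linear and
$\Im(\overline{Q_1}Q_2)\equiv1$. So for $k\notin Z$ every nontrivial solution has a finite nonzero
limit, and the asymptotics follows from (\ref{def}).

Suppose that $\dim Z>d>0$, and take $\nu$ on $Z$ as above. Apply (\ref{str}) to $a$ on the
successive intervals on which $1+t$ doubles, and sum. This shows that the integral defining $g$
converges in $L^2(\nu)$ and that $\|g(x,\cdot)\|_{L^2(\nu)}\le C(1+x)^{-d/2}$. Choose $g(0,\cdot)$
to represent this $L^2(\nu)$ limit, and define $g(x,k)$ from it as before. Then
$\int_0^\infty|g|(1+x)^{-1}dx<\infty$ for $\nu$-a.e.\ $k$.

For such $k$ we have $g\to0$, as in part 2. Every nontrivial solution satisfies
\[
\big|(\ln Q-g\,\overline Q/Q)'\big|=\big|g\,(\overline Q/Q)'\big|\le2|ag|\in L^1(\mathbb R^+),
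\]
so $\ln Q$ converges. Hence $\nu(Z)=0$, a contradiction. $\Box$

\end{document}
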